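\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{{\bf E}}
\renewcommand{\Pr}{\mbox{\bf Pr}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the giant component theorem for random subgraphs
of pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex $d$-regular graph whose non-trivial eigenvalues are
all $o(d)$, and keep each of its edges independently with probability
$\alpha/d$. Frieze, Krivelevich and Martin proved that \whp\ all the resulting
components have size $O(\log n)$ if $\alpha<1$, and that if $\alpha>1$ there is
exactly one exception, a giant of the same asymptotic size as in
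$G(n,\alpha/n)$. We give a short self-contained proof. The existence,
uniqueness and size of the giant, and both logarithmic bounds, follow from
Markov's inequality for one explicit product of expectation $1$.
\end{abstract}

\section{Introduction}
A regular graph with a large spectral gap can stand in for a random graph in
many arguments, and is therefore called pseudo-random (see \cite{KS06} for a
survey). This paper concerns the components of a random subgraph of such a
graph.

Throughout, $G=(V,E)$ is a $d$-regular graph on $V=\{1,\ldots,n\}$. Its
adjacency matrix $A$ has eigenvalues
$d=\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_n$, and we put
$\lambda=\max_{i\ge2}|\lambda_i|$. The random graph $G_p$ retains the edges of
$G$ independently, each with probability $p$. We take $p=\alpha/d$ for a
positive constant $\alpha\ne1$, and write $q=1-p$. An event occurs {\em with
high probability} (\whp) if its probability is $1-o(1)$ as $n\to\infty$. All
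estimates are for sufficiently large $n$, and implied constants depend only on
$\alpha$.

When $\alpha>1$, let $\bar\alpha\in(0,1)$ be given by
$\bar\alpha e^{-\bar\alpha}=\alpha e^{-\alpha}$, and let
$y=1-\bar\alpha/\alpha$. Our standing hypothesis is
\begin{equation}\label{hyp}
d\to\infty\quad\mbox{and}\quad\lambda=o(d).
\end{equation}
We give a new proof of the following theorem of Frieze, Krivelevich and Martin
\cite[Theorem 1]{FKM}. The case $G=K_n$ is due to Erd\H{o}s and R\'enyi
\cite{ER}.

\begin{theorem}\label{main}
Let $G$ satisfy \eqref{hyp}.
\begin{itemize}
\item[(a)] For $\alpha<1$, \whp\ every component of $G_p$ has $O(\log n)$
vertices.
\item[(b)] For $\alpha>1$, \whp\ one component of $G_p$ has $(y+o(1))n$
vertices and every other component has $O(\log n)$ vertices.
\end{itemize}
\end{theorem}

The finer results of \cite{FKM} on the small components, which need lower
bounds on the growth of $d$, are not considered here.

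The proof in \cite{FKM} bounds the number of subtrees of $G$ from both sides,
evaluates a series to count the vertices in small components, applies the
Azuma--Hoeffding inequality, and joins the large components by a second round
of random edges. Part (a) also has a short proof by graph search; see the
lecture notes \cite{Kri}. For $\alpha>1$, the depth first search argument of
Krivelevich and Sudakov \cite{KS13} quickly finds a component of linear size,
but does not give its asymptotic size or bound the other components. Diskin,
Erde, Kang and Krivelevich \cite{DEKK} obtain the size of the giant, and Diskin
and Krivelevich \cite{DK} the logarithmic bound as well, under weaker expansion
hypotheses. Their theorems are stated for $\alpha$ close to $1$, and their
proofs also use tree counts, concentration inequalities and several rounds of
exposure.

The proof below needs none of these tools, nor any search or branching process.
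For $\emptyset\ne R\subseteq V$, let $C(R)$ be the set of vertices in the
components of $G_p$ that meet $R$. We prove a single upper bound on
$\Pr(|C(R)|=k)$, by a computation which is the same for small and large $k$ and
for $\alpha<1$ and $\alpha>1$. With $|R|=1$ it determines the possible
component sizes, with $|R|=2$ it excludes a second giant, and with $|R|$ of
order $\log n$ it shows that there is a giant.

The work closest in method is that of R\'ath \cite{Rath}. By changing the
number of vertices he obtains an exact formula for the size of a component of
$G(n,p)$, and uses it as a moment generating function, in particular to prove
the central limit theorem for the giant. He also gives a version for the
stochastic block model. Identity \eqref{delete} below is the same
vertex-deletion argument in an arbitrary graph. It is also a form of the
classical equations for the final outcome of a Reed--Frost epidemic
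\cite{Ball,LP}, with each vertex regarded as a separate type. What we add is to
average it over the deleted sets, with weights that may be negative. The
resulting product can be estimated from the eigenvalues alone, with no symmetry
in $G$. Showing directly that each component is either logarithmic or of size
about $yn$ follows Karp \cite{Karp}, and growing components from many roots at
once to find a large one is also done in \cite{DK}.

\section{Estimates for $d$-regular graphs}
Nothing in this section is random. Let $S\subseteq V$ have size $k=sn\ge1$. For
$u\in V$, let $d_S(u)$ be the number of $G$-neighbours of $u$ in $S$, and let
$x_u=d_S(u)/d\in[0,1]$. As $G$ is regular, $\sum_{u\in V}x_u=k$. We use the
eigenvalues only through the following standard bound (see
\cite[Section 9.2]{AS}).

\begin{lemma}\label{var}
$\displaystyle\sum_{u\in V}(x_u-s)^2\le(\lambda/d)^2k$.
\end{lemma}

\proofstart
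The vector $f={\bf 1}_S-s{\bf 1}$ is orthogonal to the all-ones eigenvector
${\bf 1}$, so $\|Af\|^2\le\lambda^2\|f\|^2=\lambda^2k(1-s)$. The $u$-th
coordinate of $Af$ is $d(x_u-s)$.
\proofend

Now give each vertex the weight
\[
w_S(u)=\begin{cases}-1&u\in S,\\ q^{-d_S(u)}-1&u\notin S.\end{cases}
\]
Put $K=e^{\alpha+1}$, and define a continuous function on $[0,1]$ by
\[
g(s)=\frac{(1-s)e^{\alpha s}-1}{s}\quad(s>0),\qquad g(0)=\alpha-1.
\]

\begin{lemma}\label{weights}
Uniformly over all non-empty $S\subseteq V$,
\begin{itemize}
\item[(a)] $|w_S(u)|\le K$ for all $u$, and $\sum_{u\in V}w_S(u)^2\le K^2k$;
\item[(b)] $\sum_{u\in V}w_S(u)=(g(k/n)+o(1))k$.
\end{itemize}
\end{lemma}

\proofstart
Let $\beta=-d\log q=\alpha+O(1/d)$. Then $q^{-d_S(u)}=e^{\beta x_u}$ and
$e^\beta\le K$.

(a) For $u\notin S$, convexity gives $0\le w_S(u)\le(K-1)x_u$. Hence
$|w_S(u)|\le K$ for all $u$, and $\sum_u|w_S(u)|\le k+(K-1)k=Kk$. Multiplying
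these two bounds gives the bound on the squares.

(b) By Taylor's theorem,
\[
e^{\beta x_u}=e^{\beta s}+\beta e^{\beta s}(x_u-s)+O\big((x_u-s)^2\big).
\]
Sum this over $u\notin S$. The quadratic terms contribute $o(k)$ by
Lemma~\ref{var}. So do the linear terms: since $\sum_{u\in V}(x_u-s)=0$, the
Cauchy--Schwarz inequality and Lemma~\ref{var} give
\[
\Big|\sum_{u\notin S}(x_u-s)\Big|=\Big|\sum_{u\in S}(x_u-s)\Big|
\le\frac{\lambda}{d}\,k .
\]
Finally, $n|e^{\beta s}-e^{\alpha s}|=O(ns/d)=o(k)$. Therefore
\[
\sum_{u\in V}w_S(u)=\sum_{u\notin S}e^{\beta x_u}-n
=(n-k)e^{\alpha s}-n+o(k)=kg(s)+o(k).
\]
\proofend

We also need the sign of $g$. For $s\in[0,1]$ we have
\[
e^{-\alpha s}g(s)=\int_0^\alpha e^{-st}\,dt-1,
\]
which is strictly decreasing in $s$. If $\alpha<1$ then $g(0)<0$, so $g<0$ on
$[0,1]$. If $\alpha>1$ then
$(1-y)e^{\alpha y}=(\bar\alpha/\alpha)e^{\alpha-\bar\alpha}=1$, so $g(y)=0$.
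In this case $g>0$ on $[0,y)$ and $g<0$ on $(y,1]$.

\section{Proof of Theorem~\ref{main}}
For a non-empty set $R\subseteq V$ and a real number $\theta$, define the random
variable
\[
Z=\prod_{u\in V\setminus R}\big(1+\theta\,w_{C(R)}(u)\big).
\]

\begin{lemma}\label{identity}
$\E Z=1$.
\end{lemma}

\proofstart
Write $W_u=1+w_{C(R)}(u)$. Fix $T\subseteq V\setminus R$, and let $C'$ be the
set of vertices reachable from $R$ in $G_p$ after the vertices of $T$ have been
deleted. For $R\subseteq S\subseteq V\setminus T$, let
$e(S,T)=\sum_{u\in T}d_S(u)$ be the number of edges of $G$ between $S$ and $T$.
We have $C(R)=S$ if and only if $C'=S$ and none of these edges is in $G_p$. The
two conditions involve disjoint sets of edges, so
\[
\Pr(C(R)=S)=\Pr(C'=S)\,q^{e(S,T)}.
\]
The product $\prod_{u\in T}W_u$ is $0$ if $C(R)$ meets $T$, and is
$q^{-e(C(R),T)}$ otherwise. Summing over $R\subseteq S\subseteq V\setminus T$,
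we get
\begin{equation}\label{delete}
\E\prod_{u\in T}W_u=\sum_S\Pr(C(R)=S)\,q^{-e(S,T)}=\sum_S\Pr(C'=S)=1.
\end{equation}
Now expand $Z=\prod_{u\notin R}\big((1-\theta)+\theta W_u\big)$. By
\eqref{delete} and the binomial theorem,
\[
\E Z=\sum_{T\subseteq V\setminus R}\theta^{|T|}(1-\theta)^{n-|R|-|T|}=1.
\]
\proofend

It follows that $|C(R)|$ is unlikely to take a large value $k$ unless $g(k/n)$
is close to zero.

\begin{lemma}\label{tail}
Fix $\delta\in(0,1]$ and let $c=\delta^2/(5K^2)$. For all sufficiently large
$n$,
\[
\Pr(|C(R)|=k)\le e^{1-ck}
\]
for every non-empty $R\subseteq V$ and every $1\le k\le n$ such that either
\begin{itemize}
\item[(a)] $g(k/n)\ge\delta$, or
\item[(b)] $g(k/n)\le-\delta$ and $|R|\le2$.
\end{itemize}
\end{lemma}

\proofstart
Take $\theta=\delta/(2K^2)$ in case (a) and $\theta=-\delta/(2K^2)$ in case
(b). In both cases $\theta|R|\ge-1$ and $\theta g(k/n)\ge\delta^2/(2K^2)$. By
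Lemma~\ref{weights}(a) we have $|\theta w_S(u)|\le\frac12$ for all $S$ and $u$,
so $Z$ is always positive.

Suppose that $C(R)=S$ has size $k$. We use $\log(1+x)\ge x-x^2$ for
$|x|\le\frac12$, the fact that $w_S=-1$ on $R$, and then Lemma~\ref{weights}:
\begin{align*}
\log Z&\ge\theta|R|+\theta\sum_{u\in V}w_S(u)-\theta^2\sum_{u\in V}w_S(u)^2\\
&\ge-1+\left(\frac{\delta^2}{2K^2}-o(1)\right)k-\frac{\delta^2}{4K^2}\,k
\ \ge\ ck-1 .
\end{align*}
Thus $\Pr(|C(R)|=k)\le\Pr(Z\ge e^{ck-1})\le e^{1-ck}$, by Markov's inequality
and Lemma~\ref{identity}.
\proofend

We can now read off the theorem. If $\alpha<1$, let $J=\emptyset$. If
$\alpha>1$, fix $0<\eps\le y/3$ and let $J=(y-\eps,y+\eps)$. The continuous
function $g$ has no zero on the compact set $[0,1]\setminus J$, so
$|g|\ge\delta$ there for some constant $\delta\in(0,1]$. Take $c$ from
Lemma~\ref{tail} and put $L=\lceil(4/c)\log n\rceil$.

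There are at most $n^2$ sets $R$ of size $1$ or $2$, and at most $n$ values of
$k$. So by Lemma~\ref{tail}, the following holds except with probability at
most $n^3e^{1-cL}\le e/n$:
\begin{equation}\label{dich}
\mbox{whenever $|R|\in\{1,2\}$, either }|C(R)|<L\mbox{ or }|C(R)|/n\in J.
\end{equation}
Call a component {\em large} if it has at least $L$ vertices. For $\alpha<1$
the set $J$ is empty, so \eqref{dich} says that no component is large. This
proves part (a).

Now let $\alpha>1$. By \eqref{dich} with $|R|=1$, every large component has
between $(y-\eps)n$ and $(y+\eps)n$ vertices. If there were two large
components, a set $R$ consisting of one vertex from each would have
\[
|C(R)|>2(y-\eps)n\ge(y+\eps)n,
\]
contrary to \eqref{dich}.

To see that there is a large component, take $R=\{1,\ldots,L\}$. If no
component is large, then $L\le|C(R)|\le L^2\le(y-\eps)n$. For every $k$ in this
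range $g(k/n)\ge\delta$, so by Lemma~\ref{tail}(a) this event has probability
at most $ne^{1-cL}\le e/n^3$.

Hence \whp\ the largest component has size within $\eps n$ of $yn$, and all the
others have fewer than $L$ vertices. The choice $\eps=y/3$ bounds the other
components by $O(\log n)$, with a constant depending only on $\alpha$. Since
$\eps$ may also be taken arbitrarily small, the largest component \whp\ has
$(y+o(1))n$ vertices. This proves part (b).
\proofend

\noindent{\bf Remark.} The theorem is also asserted in \cite{FKM} for the graph
$G_m$ formed by a uniformly random set of $m=\lfloor\alpha n/2\rfloor$ edges of
$G$. This graph is $G_p$ conditioned on having exactly $m$ edges, an event of
probability $\Omega(n^{-1/2})$ by Stirling's formula. For each fixed $\eps$ our
exceptional events have total probability $O(1/n)$, so the proof covers $G_m$
as well.

\end{document}
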